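\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ua}{{\underline\alpha}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dirac points near a simple magic angle]{Dirac points near a simple magic angle with in-plane magnetic field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Becker and Zworski on the chiral model of twisted bilayer graphene (TBG): near a simple, non-degenerate magic angle, a small in-plane magnetic field replaces the flat band by two Dirac points, and at the magic angle these points are close to $\Gamma$. We compare eigenfunctions with and without the field by integrating an identity for their Wronskian. Comparison with the protected states rules out a flat band, and comparison with the flat band states locates the Dirac points. Their number is read off from the case of uncoupled layers. No Grushin problem or bifurcation analysis is needed, and the magic angle only has to be geometrically simple. The theorem on the motion of Dirac points along straight lines is also recovered.
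\end{abstract}

\maketitle

\section{Introduction}

The chiral model of twisted bilayer graphene, studied by Tarnopolsky--Kruchkov--Vishwanath \cite{magic} and then by Becker et al \cite{beta,bhz2}, has perfectly flat bands at a discrete set of \emph{magic} values of a parameter $\alpha$, essentially the inverse of the twisting angle. A constant magnetic field parallel to the layers contributes a second parameter, $B\in\CC$ -- see Kwan et al \cite{kps} and Qin--MacDonald \cite{wema}. Becker--Zworski \cite[Theorem 2]{BZ} proved, under a non-degeneracy condition $g_0\neq0$, that for $\alpha$ near a simple magic $\ua$ and for small $B\neq0$ there are exactly two Dirac points, and that they approach the $\Gamma$ point when $B\to0$ and $\alpha-\ua=o(|B|)$. See also the survey \cite[\S 9]{survey}.

The proof in \cite{BZ}, the only one we know of, derives an effective Hamiltonian from a Grushin problem, built using the structure theory of flat bands in \cite{bhz2}. Flat bands are then excluded separately in two regions, $|\alpha-\ua|<a_1|B|$ and $|\alpha-\ua|>A_1|B|^2$. The second region requires the non-vanishing of another constant, $g_1$. That is obtained indirectly, by matching the effective Hamiltonian with the Taylor expansion of a Birman--Schwinger eigenvalue \cite[Proposition 5.1]{BZ}. The Dirac points are counted using a trace formula for Grushin problems.

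Here we prove the same result (Theorem \ref{t:1}) from the following observations:

\begin{itemize}
\item Whenever the band is not flat there are two Dirac points, since that is so at $\alpha=0$ (Proposition \ref{p:count}).

\medskip

\item As $B\to0$ and $\alpha\to\ua$, a Dirac point $k$ for $(\alpha,B)$ has to approach $\Gamma$ if the model \emph{without} the field has a zero mode at $-k$ for some parameter $\beta=\alpha+o(|B|)$. This follows from one integration by parts (Proposition \ref{p:key}).

\medskip

\item At $k=K$ we can take $\beta=\alpha$, because the zero modes at $\pm K$ are protected. Hence $K$ is not a Dirac point and the band is not flat, whatever the relative size of $B$ and $\alpha-\ua$.

\medskip

\item If $\alpha-\ua=o(|B|)$ we can take $\beta=\ua$ for every $k$. Hence all Dirac points approach $\Gamma$.
\end{itemize}

The third observation is the main new point. It removes the two regions, the constant $g_1$, the bifurcation analysis and the need for algebraic simplicity. Beyond that we use only basic spectral theory and the transformation laws of the theta function; every property of magic angles that we need is proved below. The argument does not give the expansions behind the quadratic band crossing of \cite[\S 5]{BZ}, which are not part of the theorem.

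Several ingredients are borrowed. Continuation of multiplicities in $\alpha$, and its combination with rotational symmetry, are adapted from Galkowski--Zworski \cite{gaz}; see also \cite{BHWY}. Multiplying a vanishing zero mode by a quotient of theta functions is the method of \cite{magic}, with a precursor in Dubrovin--Novikov \cite{dun}. Wronskians of two zero modes of the same operator appear in \cite{magic,beta,bhz2} and in Popov--Milekhin \cite{pomi}. The integral in Lemma \ref{l:G} was evaluated in \cite{BZ}.

In \S\ref{s:inplane} we define the model and state the results. The facts about magic angles are established in \S\ref{s:magic}, and the comparison of eigenfunctions in \S\ref{s:comp}. In \S\ref{s:proofs} we deduce Theorem \ref{t:1} and then, as Theorem \ref{t:2}, the linear motion of Dirac points \cite[Theorem 3]{BZ}.

\section{In-plane magnetic field}
\label{s:inplane}

We keep the conventions of \cite{BZ}:
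\[
\omega:=e^{2\pi i/3},\quad \Lambda:=\ZZ\oplus\omega\ZZ,\quad \Lambda^*:=\tfrac{4\pi i}{\sqrt3}\Lambda,\quad K:=\tfrac43\pi,\quad \langle z,w\rangle:=\Re(z\bar w).
\]
Multiplication by $\omega$ has three fixed points in $\CC/\Lambda^*$, namely $0$ (the $\Gamma$ point) and $\pm K$. We write $\mathcal K_0:=\{K,-K\}+\Lambda^*$, and $\equiv$ for congruence modulo $\Lambda^*$. The potential $U\in C^\infty(\CC)$ satisfies, for $\gamma\in\Lambda$,
\begin{equation}
\label{eq:U}
U(z+\gamma)=e^{-2i\langle\gamma,K\rangle}U(z),\quad U(\omega z)=\omega U(z),\quad \overline{U(\bar z)}=-U(-z).
\end{equation}
With $D_{\bar z}:=\frac1i\partial_{\bar z}$, we consider
\[
D_B(\alpha):=2D_{\bar z}+\alpha V+B\sigma,\quad
V:=\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix},\quad
\sigma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and $D(\alpha):=D_0(\alpha)$. These operators act on
\[
L^2_0:=\{u\in L^2_{\rm loc}(\CC;\CC^2): u(z+\gamma)=\diag(e^{-i\langle\gamma,K\rangle},e^{i\langle\gamma,K\rangle})u(z),\ \gamma\in\Lambda\},
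\]
with domain $H^1_0:=L^2_0\cap H^1_{\rm loc}$. All spectra and kernels refer to these spaces. The \emph{Dirac points} are the elements of $\Spec D_B(\alpha)$, and a flat band means that this spectrum is $\CC$. The set of magic parameters is
\[
\mathcal A:=\{\alpha\in\CC:\Spec D(\alpha)=\CC\}.
\]

For $k\notin\Spec D_B(0)$ we have
\begin{equation}
\label{eq:BS}
\begin{gathered}
\sigma(D_B(\alpha)-k)\sigma=(D_B(0)-k)(I-\alpha T_k(B)),\\ T_k(B):=(D_B(0)-k)^{-1}V,
\end{gathered}
\end{equation}
and $T_k(B)$ is compact. In \cite{BZ}, $\ua\in\mathcal A$ is called \emph{simple} if $1/\ua$ is an algebraically simple eigenvalue of $T_k(0)$, $k\notin\mathcal K_0$. (The choice of $k$ is irrelevant -- see \S\ref{s:prot}.) By \eqref{eq:BS} with $k=B=0$, simplicity implies
\begin{equation}
\label{eq:simple}
\ker D(\ua)=\CC u_0,\quad u_0=(\psi,\varphi)^t,\quad \|u_0\|=1.
\end{equation}
With the theta function $\theta$ of \S\ref{s:theta} and the Lebesgue measure $dm$, the constant of \cite[(4.5)]{BZ} is
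\begin{equation}
\label{eq:g0}
g_0(\ua):=2\int_{\CC/\Lambda}\frac{\theta(z+\frac12)^2}{\theta(z)^2}\,\psi(z)\varphi(z)\,dm(z).
\end{equation}
The integrand is bounded since $u_0(0)=0$ (Proposition \ref{p:ker}).

The main result is the following form of \cite[Theorem 2]{BZ}.

\begin{theo}
\label{t:1}
Let $\ua\in\mathcal A$ be simple, or more generally satisfy \eqref{eq:simple}, and let $g_0(\ua)\neq0$. There is $\delta_0>0$ such that, whenever $0<|B|<\delta_0$ and $|\alpha-\ua|<\delta_0$, the set $\Spec D_B(\alpha)$ is discrete, does not contain $\pm K$, and
\begin{equation}
\label{eq:count}
|\Spec D_B(\alpha)/\Lambda^*|=2,
\end{equation}
counting algebraic multiplicities. Moreover, given $a_0>0$ and $\epsilon>0$, there is $\delta>0$ such that
\begin{equation}
\label{eq:near}
0<|B|<\delta,\ \ |\alpha-\ua|<a_0\delta|B|\ \Longrightarrow\ \Spec D_B(\alpha)\subset\Lambda^*+D(0,\epsilon),
\end{equation}
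where $D(0,\epsilon):=\{k:|k|<\epsilon\}$.
\end{theo}

For real $\alpha$ and $B$ the Dirac points are confined to the grid
\[
\mathscr R:=2\pi(i\RR+\ZZ)\cup\tfrac{2\pi}{\sqrt3}(\RR+i\ZZ),
\]
and we recover \cite[Theorem 3]{BZ}:

\begin{theo}
\label{t:2}
If $\alpha,B\in\RR$ and $\Spec D_B(\alpha)\neq\CC$, then $\Spec D_B(\alpha)\subset\mathscr R$.

Let $\ua\in\mathcal A\cap\RR$ be simple, with $g_0(\ua)\neq0$, and let $\epsilon>0$. There are $\delta_1,\delta_2>0$ such that the following holds for $0<B<\delta_2$ and $J:=(\ua-\delta_1,\ua+\delta_1)$. For all $\alpha\in J$ we have $\Spec D_B(\alpha)\subset\mathscr R$, and each $k\in\mathscr R\setminus(\mathcal K_0+D(0,\epsilon))$ lies in $\Spec D_B(\alpha)$ for exactly one $\alpha\in J$.
\end{theo}

\noindent
{\bf Remarks.} 1. Invertibility is an open condition, so the first part of Theorem \ref{t:2} applies to $\alpha$ in any compact subset of $\RR\setminus\mathcal A$ once $B\in\RR$ is small enough. That is the case treated in \cite{BZ}.

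\noindent
2. Although $\pm K\in\mathscr R$, Theorem \ref{t:1} shows that these points have to be left out of the second part when $\delta_1$ and $\delta_2$ are small.

\section{Magic angle theory}
\label{s:magic}

We use two standard facts.

\begin{enumerate}
\item[(A)] The operator $D_B(\alpha)-k:H^1_0\to L^2_0$ is elliptic and Fredholm of index $0$, and the inclusion $H^1_0\subset L^2_0$ is compact. Hence $\Spec D_B(\alpha)$ consists of eigenvalues, with smooth eigenfunctions. If it is not $\CC$, then it is discrete and the algebraic multiplicities are finite \cite[Theorem III.6.29]{kato}.

\item[(B)] Suppose that the boundary of a disc or a parallelogram avoids the spectrum of a closed operator, and that the spectrum inside has finite total algebraic multiplicity. After a small bounded perturbation the boundary still avoids the spectrum and that multiplicity is unchanged \cite[\S\S IV.3.4, IV.3.5]{kato}.
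\end{enumerate}

\subsection{Counting Dirac points}
Since $2D_{\bar z}e^{i\langle z,p\rangle}=pe^{i\langle z,p\rangle}$, multiplication by $e^{i\langle z,p\rangle}$, $p\in\Lambda^*$, conjugates $D_B(\alpha)$ to $D_B(\alpha)+p$. The spectrum and its multiplicities are therefore $\Lambda^*$-periodic.

\begin{prop}
\label{p:count}
For every $B\in\CC$ the set $X_B:=\{\alpha:\Spec D_B(\alpha)\neq\CC\}$ is open, connected and contains $0$. For $\alpha\in X_B$ there are exactly two eigenvalues $k_1,k_2\in\CC/\Lambda^*$, counting algebraic multiplicities. The unordered pair $\{k_1,k_2\}$ is continuous in $\alpha$ and equals $\{K-B,B-K\}$ at $\alpha=0$.
\end{prop}

\begin{proof}
The functions $(e^{i\langle z,p-K\rangle},0)^t$ and $(0,e^{i\langle z,p+K\rangle})^t$, $p\in\Lambda^*$, form an orthogonal basis of $L^2_0$. They are eigenfunctions of $D_B(0)$ with eigenvalues $p\pm(B-K)$, which settles the case $\alpha=0$.

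Fix $k\notin\Spec D_B(0)$. By \eqref{eq:BS}, $\alpha\notin X_B$ implies $1/\alpha\in\Spec T_k(B)$. As $T_k(B)$ is compact, $\CC\setminus X_B$ has no accumulation point in $\CC$, so $X_B$ is open and connected.

Given $\alpha\in X_B$, choose a period parallelogram of $\Lambda^*$ with no eigenvalue on its boundary. By (B), the number of eigenvalues modulo $\Lambda^*$ is constant near $\alpha$. It is therefore $2$ throughout $X_B$. Continuity follows from (B) applied to small discs.
\end{proof}

\subsection{Protected states}
\label{s:prot}
The rotation $\Omega u(z):=u(\omega z)$ preserves $L^2_0$ and satisfies $\Omega D(\alpha)=\omega D(\alpha)\Omega$. Combined with the count, this gives a result of \cite{magic,beta}:

\begin{prop}
\label{p:prot}
If $\alpha\notin\mathcal A$ then $\Spec D(\alpha)=\mathcal K_0$. In particular, $\pm K\in\Spec D(\alpha)$ for all $\alpha\in\CC$.
\end{prop}

\begin{proof}
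For $\alpha\in X_0=\CC\setminus\mathcal A$ the pair $\{k_1,k_2\}$ is invariant under multiplication by $\omega$. It cannot contain an orbit of length three, so $k_1,k_2\in\{0,K,-K\}$. By continuity the pair is constant on $X_0$, and hence equal to $\{K,-K\}$.
\end{proof}

In view of \eqref{eq:BS}, the non-zero spectrum of $T_k(0)$ is then $\{1/\alpha:\alpha\in\mathcal A\}$ for every $k\notin\mathcal K_0$. By (B), the algebraic multiplicities do not depend on $k$ either.

\subsection{Wronskians}
Put $W(u,v):=u_1v_2-u_2v_1$. For $u,v\in L^2_0$ this function is $\Lambda$-periodic. If $D_B(\alpha)u=ku$ and $D(\beta)v=k'v$, then
\begin{equation}
\label{eq:W}
(k+k'-2D_{\bar z})W(u,v)=B\,W(\sigma u,v)+(\alpha-\beta)\,W(Vu,v).
\end{equation}
Indeed, the product rule gives
\[
2D_{\bar z}W(u,v)=W((k-\alpha V-B\sigma)u,v)+W(u,(k'-\beta V)v),
\]
and $W(u,Vv)=-W(Vu,v)$ because $\tr V=0$.

\subsection{Theta functions}
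\label{s:theta}
The function $\theta(z):=\theta_1(z|\omega)$ is entire and odd. Its zeros are simple and form the lattice $\Lambda$, and
\begin{equation}
\label{eq:theta}
\theta(z+1)=-\theta(z),\quad \theta(z+\omega)=-e^{-\pi i\omega-2\pi iz}\theta(z),
\end{equation}
see \cite[Chapter I]{tata}. It follows that
\[
f_k(z):=e^{k\Im z}\,\frac{\theta(z+z(k))}{\theta(z)},\quad z(k):=\frac{\sqrt3\,k}{4\pi i},
\]
is $\Lambda$-periodic. For $k\notin\Lambda^*$ we have $z(k)\notin\Lambda$, and $f_k$ vanishes at $-z(k)$. From now on we write
\[
N_k:=\ker(D(\ua)-k).
\]

\begin{lemm}
\label{l:mult}
Let $u\in N_k$, and let $h$ be a meromorphic function whose poles are simple and lie at zeros of $u$. If $f:=e^{k'\Im z}h$ is $\Lambda$-periodic, then $fu\in N_{k+k'}$.
\end{lemm}

\begin{proof}
The function $fu$ is bounded and belongs to $L^2_0$. Away from the poles $2D_{\bar z}f=k'f$, so that $(D(\ua)-k-k')(fu)=0$ there. A cut-off removing a disc of radius $r$ around a pole has gradient $\mathcal O(r)$ in $L^1$. Letting $r\to0$, we see that the equation holds on $\CC$ in the sense of distributions. By ellipticity $fu$ is smooth.
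\end{proof}

\subsection{Multiplicity one}
The next statement is known from \cite[Theorems 2 and 3]{bhz2} and \cite[Proposition 3.6]{BZ}. The proof given here does not require finding all the zeros of $u_0$ or their orders.

\begin{prop}
\label{p:ker}
If \eqref{eq:simple} holds, then
\[
u_0(0)=0,\qquad \int_{\CC/\Lambda}\psi\varphi\,dm=0,\qquad N_k=\CC f_ku_0\ \text{ for }k\notin\Lambda^*.
\]
\end{prop}

\begin{proof}
Since $\Omega$ preserves $N_0=\CC u_0$, we have $u_0(\omega z)=\mu u_0(z)$ with $\mu^3=1$. Suppose that $\mu=1$. The point $z_S:=i/\sqrt3=-z(K)$ satisfies $\omega z_S=z_S+\bar\omega$, so the boundary condition in $L^2_0$ gives
\[
u_0(\pm z_S)=u_0(\pm z_S\pm\bar\omega)=\diag(\omega^{\pm1},\omega^{\mp1})\,u_0(\pm z_S).
\]
Thus $u_0(\pm z_S)=0$. The elliptic function $h:=1/(f_Kf_{-K})$ has simple poles at $\pm z_S+\Lambda$ and no others, so $hu_0\in N_0=\CC u_0$ by Lemma \ref{l:mult}. This is impossible, as $h$ is not constant on any open set. Hence $\mu\neq1$ and $\mu^2\neq1$. The first two claims now follow from $u_0(0)=\mu u_0(0)$ and $\int\psi\varphi\,dm=\mu^2\int\psi\varphi\,dm$.

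Let $k\notin\Lambda^*$. By Lemma \ref{l:mult}, $v:=f_ku_0$ is a non-zero element of $N_k$, and it vanishes at $-z(k)$. Suppose that $u\in N_k\setminus\CC v$. By \eqref{eq:W}, the periodic function $W(u,v)$ is annihilated by $2D_{\bar z}-2k$, so its Fourier series has at most one term. It also has a zero, and hence vanishes identically.

Consequently, for \emph{every} $a\in\CC$ there is a non-zero $w\in\CC u+\CC v$ with $w(a)=0$. By Lemma \ref{l:mult}, $f_{-k}(z-a)w(z)$ is a non-zero element of $N_0$, and it vanishes at $a+z(k)$. So $u_0(a+z(k))=0$ for every $a$, which is absurd.
\end{proof}

\section{Comparison of eigenfunctions}
\label{s:comp}

In this section we assume \eqref{eq:simple}. We first integrate the coefficient of $B$ in \eqref{eq:W} for a pair of flat band states. Up to a sign the result is \cite[(4.5)]{BZ}.

\begin{lemm}
\label{l:G}
For $k\notin\Lambda^*$,
\[
\int_{\CC/\Lambda}W(\sigma f_ku_0,f_{-k}u_0)\,dm=-g_0(\ua)\,\frac{\theta(z(k))^2}{\theta(\frac12)^2}.
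\]
\end{lemm}

\begin{proof}
With $a:=z(k)$, the integrand is $2\psi\varphi\,\theta(z+a)\theta(z-a)/\theta(z)^2$. By \eqref{eq:theta},
\[
\frac{\theta(z+a)\theta(z-a)}{\theta(z)^2}+\frac{\theta(a)^2}{\theta(\frac12)^2}\,\frac{\theta(z+\frac12)^2}{\theta(z)^2}
\]
is an elliptic function. The double poles at $0$ cancel, so it has at most one simple pole in $\CC/\Lambda$ and is therefore constant. We multiply it by $2\psi\varphi$ and integrate, using $\int\psi\varphi\,dm=0$ and \eqref{eq:g0}.
\end{proof}

Both parts of Theorem \ref{t:1} come from the next proposition.

\begin{prop}
\label{p:key}
Let $g_0(\ua)\neq0$. Suppose that $0\neq B_n\to0$, $\alpha_n\to\ua$, $k_n\to k$, and
\[
k_n\in\Spec D_{B_n}(\alpha_n),\qquad -k_n\in\Spec D(\beta_n),\qquad (\beta_n-\alpha_n)/B_n\to0.
\]
Then $k\in\Lambda^*$.
\end{prop}

\begin{proof}
For $n\geq1$ choose $u_n,v_n$ of norm one in $L^2_0$ with
\[
D_{B_n}(\alpha_n)u_n=k_nu_n,\qquad D(\beta_n)v_n=-k_nv_n.
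\]
For this pair the left hand side of \eqref{eq:W} is a derivative of a periodic function. Integrating, we obtain
\begin{equation}
\label{eq:green}
\int_{\CC/\Lambda}W(\sigma u_n,v_n)\,dm=\frac{\beta_n-\alpha_n}{B_n}\int_{\CC/\Lambda}W(Vu_n,v_n)\,dm\longrightarrow0.
\end{equation}
The eigenvalue equations bound $D_{\bar z}u_n$ and $D_{\bar z}v_n$ in $L^2_0$, so $u_n$ and $v_n$ are bounded in $H^1_0$. Along a subsequence they converge in $L^2_0$ to unit vectors $u$ and $v$. Since $\alpha_n,\beta_n\to\ua$ and $B_n\to0$, we have $u\in N_k$ and $v\in N_{-k}$. By \eqref{eq:green}, $\int W(\sigma u,v)\,dm=0$.

If $k\notin\Lambda^*$, Proposition \ref{p:ker} shows that $u$ and $v$ are non-zero multiples of $f_ku_0$ and $f_{-k}u_0$. Lemma \ref{l:G} then gives $\int W(\sigma u,v)\,dm\neq0$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}
\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:1}]
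Suppose that $K\in\Spec D_{B_n}(\alpha_n)$ for some $0\neq B_n\to0$ and $\alpha_n\to\ua$. By Proposition \ref{p:prot}, $-K\in\Spec D(\alpha_n)$. Proposition \ref{p:key} with $k_n=K$ and $\beta_n=\alpha_n$ gives $K\in\Lambda^*$, which is false. The same argument applies to $-K$. Hence there is $\delta_0>0$ such that $\pm K\notin\Spec D_B(\alpha)$ for $0<|B|<\delta_0$ and $|\alpha-\ua|<\delta_0$. The spectrum is then discrete by (A), and \eqref{eq:count} follows from Proposition \ref{p:count}.

Now suppose that, for some $a_0$ and $\epsilon$, \eqref{eq:near} fails for every $\delta=1/n$. Then there are
\[
0<|B_n|<1/n,\qquad |\alpha_n-\ua|<a_0|B_n|/n,\qquad k_n\in\Spec D_{B_n}(\alpha_n),
\]
with $k_n\notin\Lambda^*+D(0,\epsilon)$. Using periodicity and passing to a subsequence, we can assume that $k_n\to k\notin\Lambda^*$. Since $\Spec D(\ua)=\CC$, this contradicts Proposition \ref{p:key} with $\beta_n=\ua$.
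\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
We use two symmetries noted in \cite[\S 2]{BZ}. The map $u\mapsto(-u_2(-z),u_1(-z))^t$ preserves $L^2_0$ and anticommutes with $D_B(\alpha)$. The antilinear map $u\mapsto\sigma\,\overline{u(-\bar z)}$ preserves $L^2_0$ and, by \eqref{eq:U}, conjugates $D_B(\alpha)$ to $D_{\bar B}(\bar\alpha)$. Hence, with multiplicities,
\begin{equation}
\label{eq:sym}
\Spec D_B(\alpha)=-\Spec D_B(\alpha)=\overline{\Spec D_{\bar B}(\bar\alpha)}.
\end{equation}
Also, since $\Lambda^*\cap\RR=4\pi\ZZ$ and $\Lambda^*\cap i\RR=\frac{4\pi i}{\sqrt3}\ZZ$,
\begin{equation}
\label{eq:R}
\mathscr R=\{k:\bar k\equiv k\ \text{ or }\ \bar k\equiv-k\}.
\end{equation}

By \eqref{eq:sym}, the pair in Proposition \ref{p:count} satisfies $2(k_1+k_2)\equiv0$. The sum $k_1+k_2\in\CC/\Lambda^*$ thus takes finitely many values, is continuous on $X_B$, and vanishes at $\alpha=0$. So $k_2\equiv-k_1$ on $X_B$. For real $\alpha$ and $B$, \eqref{eq:sym} now gives $\bar k_1\equiv\pm k_1$, which proves the first statement.

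For the second, choose $\delta_1>0$ smaller than $\delta_0$ of Theorem \ref{t:1}, than $|\ua|$, and than the distance from $\ua$ to $\mathcal A\setminus\{\ua\}$. For $0<B<\delta_0$ and $\alpha\in J$, Theorem \ref{t:1} and the first statement give $\Spec D_B(\alpha)\subset\mathscr R$.

Let $\Delta$ be the disc $\{1/\alpha:|\alpha-\ua|<\delta_1\}$. For $k\notin\mathcal K_0$, the spectrum of $T_k(0)$ in the closure of $\Delta$ is the simple eigenvalue $1/\ua$. By periodicity we can restrict $k\notin\mathcal K_0+D(0,\epsilon)$ to a compact set. Then (B) provides $\delta_2\in(0,\delta_0)$ such that $T_k(B)$ has exactly one eigenvalue in $\Delta$ for all these $k$ and $|B|<\delta_2$. By \eqref{eq:BS}, there is exactly one $\alpha\in\CC$ with $|\alpha-\ua|<\delta_1$ and $k\in\Spec D_B(\alpha)$. If $B$ is real and $k\in\mathscr R$, then \eqref{eq:sym} and \eqref{eq:R} show that $\bar\alpha$ has the same two properties. Hence $\alpha=\bar\alpha\in J$.
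\end{proof}

\begin{thebibliography}{BHWY23}

\bibitem[BEWZ22]{beta} S.~Becker, M.~Embree, J.~Wittsten and M.~Zworski, \emph{Mathematics of magic angles in a model of twisted bilayer graphene}, Probab. Math. Phys. {\bf 3} (2022), 69--103.

\bibitem[BHWY23]{BHWY} S.~Becker, T.~Humbert, J.~Wittsten and M.~Yang, \emph{Chiral limit of twisted trilayer graphene}, \arXiv{2308.10859}.

\bibitem[BHZ22]{bhz2} S.~Becker, T.~Humbert and M.~Zworski, \emph{Fine structure of flat bands in a chiral model of magic angles}, \arXiv{2208.01628}.

\bibitem[BeZw24]{BZ} S.~Becker and M.~Zworski, \emph{Dirac points for twisted bilayer graphene with in-plane magnetic field}, J. Spectr. Theory {\bf 14} (2024), no.~2. Our numbering and description of the proof refer to the preprint \arXiv{2303.00743}.

\bibitem[DuNo80]{dun} B.A.~Dubrovin and S.P.~Novikov, \emph{Ground states in a periodic field. Magnetic Bloch functions and vector bundles}, Soviet Math. Dokl. {\bf 22} (1980), 240--244.

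\bibitem[GaZw23]{gaz} J.~Galkowski and M.~Zworski, \emph{An abstract formulation of the flat band condition}, \arXiv{2307.04896}.

\bibitem[Ka76]{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem[KPS20]{kps} Y.H.~Kwan, S.A.~Parameswaran and S.L.~Sondhi, \emph{Twisted bilayer graphene in a parallel magnetic field}, Phys. Rev. B {\bf 101} (2020), 205116.

\bibitem[Mu83]{tata} D.~Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser, 1983.

\bibitem[PoMi20]{pomi} F.K.~Popov and A.~Milekhin, \emph{Hidden wave function of twisted bilayer graphene: flat band as a Landau level}, \arXiv{2010.02915}.

\bibitem[QiMa21]{wema} W.~Qin and A.H.~MacDonald, \emph{In-plane critical magnetic fields in magic-angle twisted trilayer graphene}, Phys. Rev. Lett. {\bf 127} (2021), 097001.

\bibitem[TKV19]{magic} G.~Tarnopolsky, A.J.~Kruchkov and A.~Vishwanath, \emph{Origin of magic angles in twisted bilayer graphene}, Phys. Rev. Lett. {\bf 122} (2019), 106405.

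\bibitem[Zw24]{survey} M.~Zworski, \emph{Mathematical results on the chiral models of twisted bilayer graphene}, with an appendix by M.~Yang and Z.~Tao, J. Spectr. Theory {\bf 14} (2024), 1063--1107.

\end{thebibliography}

\end{document}
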